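\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Solitary-waves of the 3D Gross-Pitaevskii Equation:\\
Rigorous Bounds on the Critical Number of Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonpolynomial Schr\"odinger equation (NPSE), an approximate 1D model, predicts that a bright soliton in a harmonic waveguide is stable up to $k=N|a_s|/a_\perp=2/3$ [arXiv:nlin/0305054]. In this paper we remove the approximation and work with the 3D Gross-Pitaevskii equation itself. We prove that the critical value of $k$ for its ground-state solitary waves satisfies $0.64<k_c<0.71$, and that orbitally stable solitons exist for every $k<k_c$. To our knowledge, the largest explicit stability range proved before was $k<0.53$, and no explicit upper bound was available. We also prove that, for all frequencies $\omega\ge-1/(2\sqrt3)$, the number of atoms decreases with $\omega$ and arbitrarily small perturbations make the soliton collapse in finite time.
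\end{abstract}

\maketitle

\section{Introduction}

A condensate of $N$ atoms with scattering length $a_s<0$, held in a harmonic waveguide of width $a_\perp$, forms a bright soliton only if $k=N|a_s|/a_\perp$ is not too large. Salasnich \cite{sal} applied the Vakhitov-Kolokolov criterion \cite{vk} to the nonpolynomial Schr\"odinger equation (NPSE) \cite{npse} and found that linear stability is lost at $k=2/3$, at the frequency $\omega=-1/2$. Numerical solutions of the 3D Gross-Pitaevskii equation (GPE) give $0.676$ \cite{gammal} and $0.675\pm0.005$ \cite{parker}. The NPSE assumes a Gaussian transverse profile and neglects the axial derivative of its width, and the resulting error is not controlled near the threshold.

Rigorous results on the 3D GPE are much less precise. Stable solitons exist for small $k$ \cite{bbjv,jinhong}. The number of atoms is bounded, and the sign of its slope is known at the two ends of the frequency range, with unspecified constants \cite{songhaj,zhong}. Jeanjean and Song \cite{js} obtained an explicit stability range; for the cubic equation the condition in their proof amounts to $k<0.53$ (see also \cite{aglm}). We know of no explicit upper bound.

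In this paper we prove, for the ground states of the 3D GPE, that
\beq
0.64<k_c<0.71 , \label{main}
\eeq
with stable solitons at every $k<k_c$ and finite-time collapse for $\omega\ge-1/(2\sqrt3)$. The proof rests on an exact formula which gives $k$ in terms of the frequency and of two scale-invariant shape parameters.

\section{Gross-Pitaevskii equation}

We measure lengths in units of $a_\perp$ and time in units of the inverse trap frequency. With $\rho^2=y^2+z^2$ and the normalization $\int|\psi|^2=k$, the 3D GPE is
\beq
\left[i\frac{\partial}{\partial t}+\frac12\nabla^2-\frac12\rho^2+4\pi|\psi|^2\right]\psi=0 . \label{gpe}
\eeq
Setting $\psi=u\,e^{i\omega t}$ and $\lambda=2\omega$ one gets
\beq
(-\nabla^2+\rho^2+\lambda)u=8\pi|u|^2u . \label{stat}
\eeq
On the energy space $X=\{v\in H^1(\mathbb R^3):\rho v\in L^2\}$ we define $k=\int|v|^2$ and
\beq
A=\int|\partial_xv|^2,\quad B=\int|\nabla_\perp v|^2,\quad C=\int\rho^2|v|^2,\quad P=8\pi\int|v|^4 .
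\eeq
Eq.~(\ref{gpe}) is locally well posed in $X$ and conserves $k$ and $E=A+B+C-P/2$. A solution ends in finite time only if its norm in $X$ diverges, which we call collapse \cite{caz}.

The uncertainty principle in the transverse plane reads $BC\ge k^2$. Hence $B+C\ge2k$, and for $\lambda>-2$ the form $H_\lambda=A+B+C+\lambda k$ is equivalent to the squared norm of $X$. By the Sobolev inequality,
\beq
K(\lambda)=\inf_{v\neq0}\frac{H_\lambda(v)^2}{2P(v)} \label{K}
\eeq
is positive. A minimizer normalized by $H_\lambda=P$ solves Eq.~(\ref{stat}) and is called a {\it ground state}. The ground states are the nontrivial solutions of least action $E+\lambda k=K(\lambda)$.

We recall why minimizing sequences converge in $X$, up to normalization, axial translations and subsequences (compare \cite{bbjv}). Let $P(v_n)=1$. The Sobolev inequality on the slabs $\Omega_j=\{j<x<j+1\}$ gives $P(v)\le{\rm const}\,\|v\|_X^2\sup_j\|v\|^2_{L^4(\Omega_j)}$, and the restriction $X\to L^4(\Omega_0)$ is compact. So, after translations, $v_n$ has a weak limit $v\ne0$. Splitting $H_\lambda$ and $P$ between $v$ and $v_n-v$ by the Brezis-Lieb lemma \cite{bl}, one finds $1\ge\sqrt{P(v)}+\sqrt{1-P(v)}$. Thus $P(v)=1$ and the convergence is strong. In particular, ground states exist for every $\lambda>-2$.

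The function $\sqrt{2K}$ is an infimum of affine functions of $\lambda$. Therefore $K$ is locally Lipschitz and has one-sided derivatives $K'_\pm$. If $u$ is a ground state at $\lambda$, the function $\lambda'\mapsto H_{\lambda'}(u)^2/2P(u)$ touches $K$ from above at $\lambda$ with slope $k(u)$. This gives the known relation \cite{dst}
\beq
K_+'(\lambda)\le k(u)\le K_-'(\lambda) . \label{slope}
\eeq
We define the critical value $k_c$ as the supremum of $k(u)$ over all ground states at all frequencies. By Eq.~(\ref{slope}),
\beq
k_c=\sup_{-2<\lambda<\lambda'}\frac{K(\lambda')-K(\lambda)}{\lambda'-\lambda} . \label{kc}
\eeq

\section{Shape parameters}

To every $v\ne0$ we associate the numbers
\beq
\tau=\frac{\sqrt{BC}}{k}\ge1,\qquad \gamma=\frac{\sqrt3\,P}{4B\sqrt{Ak}} .
\eeq
They do not change when the amplitude, the axial length or the transverse length of $v$ is rescaled. For ${\rm sech}(x)\,e^{-\rho^2/2}$ one has $\tau=\gamma=1$. The same rescalings give arbitrary positive values to $\alpha=A/k$ and $\beta=B/k$, and
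\beq
\frac{H_\lambda^2}{2P}=\frac{\sqrt3\,(\alpha+w)^2}{8\gamma\beta\sqrt\alpha},\qquad w=\lambda+\beta+\frac{\tau^2}{\beta} .
\eeq
The minimum over $\alpha$ is at $\alpha=w/3$. So, for the shape $(\tau,\gamma)$ of any function and for any $\beta>0$,
\beq
K(\lambda)\le\frac{2w^{3/2}}{3\gamma\beta} . \label{trial}
\eeq
The right-hand side has a unique minimum in $\beta$, whose value we denote by $\Phi(\lambda;\tau,\gamma)$. It is located by $3(\beta-\tau^2/\beta)=2w$, that is
\beq
\beta=\lambda+\sqrt{\lambda^2+5\tau^2},\qquad w=\frac35(\lambda+2\beta)=\frac32\beta\zeta,\qquad \zeta=1-\frac{\tau^2}{\beta^2} . \label{beta}
\eeq
The quantity $\zeta\in(0,1)$ is an increasing function of $\lambda/\tau$ and equals $2/3$ at $\lambda/\tau=-1/\sqrt3$.

A ground state is optimal among its own rescalings. It therefore satisfies $\alpha=w/3$, Eq.~(\ref{beta}) and $K=\Phi$. Since $K=H_\lambda/2=k(\alpha+w)/2$, we obtain the exact formulas
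\beq
K=\frac23kw,\qquad k=\frac{\sqrt w}{\gamma\beta}=\frac{\partial\Phi}{\partial\lambda}=\left[\frac{3\zeta\sqrt{1-\zeta}}{2\gamma^2\tau}\right]^{1/2} . \label{exact}
\eeq

We shall use Eq.~(\ref{trial}) with the trial functions
\beq
v={\rm sech}^2(x)\,e^{-\rho^2/2}\sum_jc_j\xi^j,\qquad \xi={\rm sech}^4(x)\,e^{-3\rho^2/4},
\eeq
where $c_0=1$ and only $c_1$ and $c_3$ are otherwise nonzero. Let $J_m=\int{\rm sech}^m x\,dx$, so that $J_2=2$ and $J_{m+2}=mJ_m/(m+1)$. With $n=i+j$ and $h_n=1+3n/4$, direct integration gives
\begin{align}
\frac k\pi&=\sum_{i,j}c_ic_j\frac{J_{4n+4}}{h_n}, &
\frac A\pi&=\sum_{i,j}c_ic_j\frac{(2+4i)(2+4j)J_{4n+4}}{(4n+5)h_n},\nonumber\\
\frac C\pi&=\sum_{i,j}c_ic_j\frac{J_{4n+4}}{h_n^2}, &
\frac B\pi&=\sum_{i,j}c_ic_j\frac{(2+3i)(2+3j)J_{4n+4}}{4h_n^2},
\end{align}
and $P/8\pi^2=\sum_n e_nJ_{4n+8}/(1+h_n)$, where $e_n$ is the coefficient of $\xi^n$ in $(\sum_jc_j\xi^j)^4$. For two choices of the coefficients these finite rational sums, rounded to five decimals, are
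\begin{center}
\begin{tabular}{c|cc|ccccc|cc}
 & $c_1$ & $c_3$ & $k/\pi$ & $A/\pi$ & $B/\pi$ & $C/\pi$ & $P/8\pi^2$ & $\tau^2$ & $\gamma$\\ \hline
I & 3/5 & 1/5 & 2.18253 & 2.48594 & 2.76369 & 1.76739 & 2.00264 & $<1.0255$ & $>1.0776$\\
II & 1 & 1/2 & 3.03322 & 4.31520 & 4.50353 & 2.14831 & 5.17886 & $<1.0525$ & $>1.1010$
\end{tabular}
\end{center}
Eq.~(\ref{trial}) remains true when $\tau^2$ and $\gamma$ are replaced by the bounds in the last two columns.

\section{Gagliardo-Nirenberg constant}

We also need an upper bound on $\gamma$. Let $Q(r)$ be the positive, radially decreasing solution of $\nabla^2Q-Q+Q^3=0$ in $\mathbb R^3$, and let $M_Q=\int Q^2=\frac14\int Q^4$. The sharp Gagliardo-Nirenberg inequality \cite{wein}, used for trapped condensates for instance in \cite{berge,js}, is
\beq
\int|v|^4\le\frac{4}{3\sqrt3\,M_Q}(A+B)^{3/2}k^{1/2} .
\eeq
Applying it after the axial rescaling which makes $B=2A$, one finds for every $v$
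\beq
\gamma\le\frac{4\sqrt3\,\pi}{M_Q} . \label{gn}
\eeq

The numerical value of $M_Q$ is $18.897$. To avoid relying on it, we now prove that $M_Q>18.8$. Costin, Huang and Schlag \cite{chs} constructed an explicit approximation of $Q$, with a rigorous error bound smaller than $10^{-4}$. The only consequence that we use is
\beq
4.337<Q_0=Q(0)<4.338 .
\eeq
As in \cite{chs}, we approximate $1/Q$ by a polynomial. We set $\tilde Q=Q_0/Y$, where
\beq
Y=1+pr^2+qr^4,\qquad p=\frac{Q_0^2-1}{6},\qquad q=\frac{p(p-1)}{10},
\eeq
so that $2.968<p<2.970$ and $0.584<q<0.585$. With $\theta=r^2$,
\beq
\nabla^2\tilde Q-\tilde Q+\tilde Q^3=\frac{Q_0T}{Y^3},\qquad T=n_2\theta^2+n_3\theta^3-q^2\theta^4 .
\eeq
Here $n_2=p(3p^2-9p+1)/5$ lies in $(0,0.436)$, $n_3=2pq(3p-8)/5$ lies in $(0.62,0.64)$, and $0.34<q^2<0.35$. Since $Y^3\ge8.9\theta+28\theta^2+36\theta^3+16\theta^4+3\theta^5$, we have
\begin{align}
Y^3/100-T&\ge\tfrac12\theta(\theta+0.56)(\theta-0.56)^2\ge0,\nonumber\\
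Y^3/100+T&\ge\theta^3(0.98-0.19\theta+0.03\theta^2)\ge0 .
\end{align}
The residual is therefore at most $\epsilon=Q_0/100$ in absolute value.

The function $f=r(Q-\tilde Q)$ satisfies $f(0)=f'(0)=0$ and
\beq
f''+Vf=f-r\,Q_0T/Y^3,\qquad V=Q^2+Q\tilde Q+\tilde Q^2 .
\eeq
Because $V$ is positive and decreasing, $G=(f'^2+Vf^2)^{1/2}$ obeys $G'\le|f|+\epsilon r$. Together with $|f'|\le G$, Gronwall's inequality gives $|f|\le\epsilon(\sinh r-r)$. It follows that
\beq
Q\ge\tilde Q-\epsilon\left(\frac{r^2}{6}+\frac{r^4}{90}\right) \label{Qlow}
\eeq
for $r\le3$. For $r\ge3$ the right-hand side is negative, so Eq.~(\ref{Qlow}) holds everywhere.

We insert Eq.~(\ref{Qlow}) in $Q^4\ge\tilde Q^4+4\tilde Q^3(Q-\tilde Q)$. All the integrals follow by differentiating
\beq
\int_0^\infty\frac{dr}{c+pr^2+qr^4}=\frac{\pi}{2\sqrt{c\,(p+2\sqrt{cq})}}
\eeq
with respect to the parameters at $c=1$. With $s=\sqrt q$ and $d=p+2s$ the result is
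\beq
4M_Q\ge\pi^2Q_0\left(\frac{Q_0^2}{d}\right)^{3/2}\left[\frac18\left(1+\frac{3s}{d}+\frac{5s^2}{d^2}\right)-\frac{0.03}{d}\left(\frac16+\frac1{90s}\right)\right] .
\eeq
As $Q_0$ grows, $Q_0^2/d$ decreases while $s$, $d$ and $s/d$ increase. The end points of the interval give $Q_0^2/d>4.182$, $s>0.764$, $d>4.49$ and $s/d>0.1699$. The square bracket then exceeds $0.2055$, and $4M_Q>75.2$. By Eq.~(\ref{gn}), every function has
\beq
\gamma<1.1578 . \label{gmax}
\eeq

\section{Critical number of atoms}

We begin with the upper bound. Let $\beta_1,\zeta_1,w_1$ be the quantities of Eq.~(\ref{beta}) for $\tau=1$. A ground state has $\tau\ge1$, hence $w\ge w_1$, and Eq.~(\ref{exact}) gives $k\le3K/(2w_1)$. We estimate $K$ by Eq.~(\ref{trial}) with a trial shape $(\tau_0,\gamma_0)$ and with $\beta=\tau_0^2\beta_1$. For this choice the quantity $w$ in Eq.~(\ref{trial}) equals $\frac32\beta_1(\zeta_1+\delta)$, where $\delta=\frac23(\tau_0^2-1)$. Every ground state therefore satisfies
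\beq
k^2\le\frac{3\,h(\zeta_1)}{2\gamma_0^2\tau_0^4},\qquad h(\zeta)=\frac{(\zeta+\delta)^3\sqrt{1-\zeta}}{\zeta^2} . \label{upper}
\eeq
The shape $\tau_0=\gamma_0=1$ yields
\beq
k^2\le\tfrac32\,\zeta_1\sqrt{1-\zeta_1} . \label{sg}
\eeq
The right-hand side is the curve of the sech-Gaussian variational ansatz \cite{carr}, which is thus an upper bound at every frequency. For $\zeta_1\le0.45$ it gives $k^2<0.501$.

For $\zeta_1\ge0.45$ we use trial function II, with $\gamma_0=1.101$, $\tau_0^2=1.0525$ and $\delta=0.035$. The derivative of $h$ has the sign of $-3\zeta^2+(2+3\delta)\zeta-4\delta$, whose roots are $0.0743\ldots$ and $0.6272\ldots$ On $[0.45,1)$ the maximum of $h$ is at the larger root, where $h=0.4507\ldots<0.451$. Eq.~(\ref{upper}) then gives $k^2<0.504$. Since $0.71^2=0.5041$, we have proved that $k_c<0.71$.

For the lower bound, we first use trial function I with $\beta=4/3$ in Eq.~(\ref{trial}), which gives
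\beq
K(-1.25)<0.3653 . \label{Klow}
\eeq
Next we take any ground state at $\lambda=-0.607$. At this frequency $w=\frac35(\lambda+2\beta)$ equals $1.821$ when $\beta=1.821$. By Eq.~(\ref{beta}) the ground state has $\beta>1$, and in this range $\sqrt w/\beta$ is a decreasing function of $\beta$, while $w^{3/2}/\beta$ is increasing. There are two possibilities. If $\beta\le1.821$, Eqs.~(\ref{exact}) and (\ref{gmax}) give
\beq
k_c\ge k>\frac{1}{1.1578\sqrt{1.821}}>0.64 .
\eeq
If $\beta>1.821$, the same equations give $K(-0.607)>2\sqrt{1.821}/(3\times1.1578)>0.777$. Then, by Eqs.~(\ref{kc}) and (\ref{Klow}),
\beq
k_c>\frac{0.777-0.3653}{1.25-0.607}>0.64 .
\eeq
This completes the proof of Eq.~(\ref{main}). The interval contains both the NPSE value $2/3$ and the numerical value $0.676$.

\section{Orbital stability}

We now show that every $k_0\in(0,k_c)$ is carried by stable solitons. The argument combines the action method of Shatah and the compactness method of Cazenave and Lions \cite{shatah} with the minimization of
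\beq
F(\lambda)=K(\lambda)-k_0\lambda ,
\eeq
a device used in \cite{dst} to produce solutions of prescribed norm.

By Eq.~(\ref{kc}) there are $\lambda'<\lambda_2$ with $F(\lambda')<F(\lambda_2)$. By Eq.~(\ref{sg}), $k\to0$ as $\lambda\to-2$, so $F$ is strictly decreasing near $-2$. For $\lambda_1<\lambda'$ close to $-2$, the minimum $m$ of $F$ on $[\lambda_1,\lambda_2]$ is thus smaller than both $F(\lambda_1)$ and $F(\lambda_2)$. At a minimum point $K'_-\le k_0\le K'_+$. By Eq.~(\ref{slope}), all ground states at such a point have $k=k_0$ and $E=m$. They form a nonempty bounded set ${\cal G}\subset X$, invariant under phase changes and axial translations.

For $v\ne0$ define $\Lambda(v)=(P-A-B-C)/k$, so that $H_{\Lambda(v)}(v)=P(v)$. Whenever $\Lambda(v)>-2$, Eq.~(\ref{K}) gives
\beq
E+\Lambda k=\tfrac12H_\Lambda=\tfrac12P\ge K(\Lambda) . \label{neh}
\eeq
Let $\psi_n(t)$ be solutions of Eq.~(\ref{gpe}) whose initial distance from ${\cal G}$ tends to zero. Their conserved quantities satisfy $k\to k_0$ and $E\to m$, and for large $n$ the initial value of $\Lambda$ lies in $(\lambda_1,\lambda_2)$. As long as $\Lambda(\psi_n(t))\in[\lambda_1,\lambda_2]$, Eq.~(\ref{neh}) gives
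\beq
F\big(\Lambda(\psi_n(t))\big)\le m+o(1) \label{trap}
\eeq
uniformly in $t$. So, for large $n$, $\Lambda$ never reaches the end points. By Eq.~(\ref{neh}) the norm of $\psi_n(t)$ stays bounded, and the solution is global.

Now take any times $t_n$. Along a subsequence $\Lambda(\psi_n(t_n))$ tends to some $\lambda_*$, which by Eq.~(\ref{trap}) is a minimum point of $F$. By Eq.~(\ref{neh}), both $H_{\lambda_*}(\psi_n(t_n))$ and $P(\psi_n(t_n))$ tend to $2(m+\lambda_*k_0)=2K(\lambda_*)$. Hence $\psi_n(t_n)$ is a minimizing sequence for $K(\lambda_*)$, and up to translations a further subsequence converges to an element of ${\cal G}$.

The set ${\cal G}$ is therefore orbitally stable: a solution starting close enough to ${\cal G}$ exists for all times and stays as close to it as desired. No symmetry of the perturbation is required. In particular, stable 3D bright solitons exist for all $0<k\le0.64$.

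\section{Vakhitov-Kolokolov slope and collapse}

In this section $\lambda\ge-1/\sqrt3$, that is $\omega\ge-1/(2\sqrt3)$. Since $\tau\ge1$, every ground state has $\zeta\ge2/3$. The last expression in Eq.~(\ref{exact}) decreases with $\zeta$ for $\zeta\ge2/3$. So, for every shape, $\Phi$ is a strictly concave function of $\lambda$ on $[-1/\sqrt3,\infty)$.

Let $u$ and $u'$ be ground states at $\lambda<\lambda'$ in this range. The function $\Phi$ of each of them lies above $K$ and touches it at the corresponding frequency. Therefore
\beq
k(u)>\frac{K(\lambda')-K(\lambda)}{\lambda'-\lambda}>k(u') .
\eeq
The number of atoms is strictly decreasing, which is the Vakhitov-Kolokolov condition for instability.

We now prove that these solitons collapse. We follow the invariant-set method of Berestycki and Cazenave, in the form given by Ohta for harmonic traps \cite{ohta}, but we use the anisotropic dilation
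\beq
v_\sigma=\sigma\,v(\sigma x,\sqrt\sigma\,y,\sqrt\sigma\,z) .
\eeq
Set $D=P/2-A$ and $R=B-C-2D$, so that $E=B+C-D$. The dilation preserves $k$ and multiplies $B$, $C$, $D$ by $\sigma$, $\sigma^{-1}$, $\sigma^2$. Consequently
\beq
E(v_\sigma)-E(v)=-(1-\sigma)R+(1-\sigma)^2\left(\frac C\sigma-D\right) . \label{dil}
\eeq
For solutions with $x\psi(0)\in L^2$, the virial identities \cite{caz} for the axial and transverse directions are $\frac{d^2}{dt^2}\int x^2|\psi|^2=2A-P/2$ and $\frac{d^2}{dt^2}\int\rho^2|\psi|^2=2B-2C-P$. They combine into
\beq
\frac{d^2}{dt^2}\int\left(x^2+\frac{\rho^2}{2}\right)|\psi|^2=R(\psi) . \label{vir}
\eeq
Fix a ground state $u$. By Section III it has $D=kw/3=k\beta\zeta/2$ and $C=k\beta(1-\zeta)$. Thus $R(u)=0$, and $\zeta\ge2/3$ means $C(u)\le D(u)$.

We need two inequalities. For any $v$ with $D>0$ we have $P=2(A+D)\ge4\sqrt{AD}$, so Eq.~(\ref{trial}), with the value of $\beta$ belonging to $v$, gives
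\beq
K(\lambda)\le\frac{2(kw)^{3/2}}{3\sqrt{3D}} ,
\eeq
with equality for $v=u$. Since $E+\lambda k=kw-D$, the first inequality follows:
\beq
k(v)=k(u),\ \ D(v)=D(u)\quad\Longrightarrow\quad E(v)\ge E(u) . \label{bar}
\eeq
The second one is
\beq
k(v)=k(u),\ \ D(v)\ge D(u),\ \ R(v)\le0\quad\Longrightarrow\quad R(v)\le E(v)-E(u) . \label{key}
\eeq
If $C(v)\ge C(u)$, this is immediate from $E-R=2C+D$. Otherwise we take $\sigma=[D(u)/D(v)]^{1/2}\le1$. Then $C(v)<C(u)\le D(u)\le\sigma D(v)$, and Eqs.~(\ref{bar}) and (\ref{dil}) give $E(u)\le E(v_\sigma)\le E(v)-R(v)$.

Consider the functions with $k=k(u)$, $E<E(u)$, $D>D(u)$ and $R<0$. This set is invariant under Eq.~(\ref{gpe}), because $D$ cannot reach $D(u)$ by Eq.~(\ref{bar}) and $R$ cannot reach zero by Eq.~(\ref{key}). It contains $u_\sigma$ for every $\sigma>1$. Indeed $E(u_\sigma)<E(u)$ by Eq.~(\ref{dil}), and
\beq
R(u_\sigma)=(\sigma-1)\left[(1+\sigma^{-1})C(u)-2\sigma D(u)\right]<0 .
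\eeq
The three inequalities are strict, so the set also contains smooth compactly supported functions arbitrarily close to $u$. For such initial data the right-hand side of Eq.~(\ref{vir}) stays below the negative constant $E(\psi(0))-E(u)$. The integral on the left is positive, so the solution must collapse in finite time.

\section*{Conclusions}

We have proved that the critical number of atoms of a ground-state bright soliton of the 3D GPE lies between $0.64\,a_\perp/|a_s|$ and $0.71\,a_\perp/|a_s|$, and that stable solitons exist for every number below the critical one. The NPSE prediction of \cite{sal} is thus rigorously correct to about six percent. For $\omega\ge-1/(2\sqrt3)$, the linear instability predicted by the NPSE corresponds to a finite-time collapse of the 3D condensate.

Our bounds do not decide whether $k_c$ is larger than $2/3$, as the numerical results indicate, and we have not shown that the slope of $k(\omega)$ changes sign only once. The upper bound concerns ground states, and the stability statement concerns the set ${\cal G}$, since we have not used or proved uniqueness of the profile.

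\end{document}
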